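\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pd}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of Perelman's ancient solution]
{A short proof of the uniqueness of Perelman's ancient solution
under rotation and reflection symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Daskalopoulos and Sesum that a
$\kappa$-noncollapsed ancient Ricci flow on $S^3$ with rotation and reflection
symmetry is a shrinking round sphere or Perelman's solution. Away from the
equator, two such solutions are compared by Kato's inequality in $L^1$. Near the
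equator they are compared by a Liouville theorem for the heat equation. The sharp
asymptotics on which the earlier proofs rest are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $g(t)$ be a solution of the Ricci flow
\[
  \pd_t g=-2\,\mathrm{Ric}
\]
on $S^3$ which is \emph{ancient}, that is, defined for all sufficiently negative
times. Our aim is to give a short proof of a known classification of such solutions.

On the two-sphere, Daskalopoulos, Hamilton and Sesum \cite{DHS} showed that the
only ancient solutions are the round ones and the King--Rosenau solution. On $S^3$
there are whole families of collapsed examples, found by Fateev \cite{Fa}. They are
excluded by the following condition of Perelman \cite{Pe1}, which holds for blow-up
limits of finite time singularities on closed manifolds.

\begin{definition}
A three-dimensional ancient solution is \emph{$\kappa$-noncollapsed}, where
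$\kappa>0$, if at each time every ball of any radius $r$ on which
$|\mathrm{Rm}|\le r^{-2}$ has volume at least $\kappa r^3$.
\end{definition}

It is standard (Hamilton--Ivey pinching, the strong maximum principle and Hamilton's
Harnack inequality) that an ancient solution on $S^3$ has positive sectional
curvature, bounded as $t\to-\infty$. A $\kappa$-noncollapsed one is therefore a
$\kappa$-solution in the sense of \cite{Pe1}. Perelman \cite[\S1.4]{Pe2} constructed
an example which is not round. Brendle \cite{Br} classified the noncompact
three-dimensional $\kappa$-solutions, and those on $S^3$ are rotationally symmetric
by \cite{BDS,BK}. The result we reprove is the main theorem of Daskalopoulos and
Sesum in \cite{DS}.

\begin{theorem}\label{thm-main}
A rotationally and reflection symmetric, $\kappa$-noncollapsed ancient Ricci flow on
$S^3$ is either a family of shrinking round spheres or Perelman's solution, up to a
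diffeomorphism, a translation in time and a parabolic rescaling.
\end{theorem}

As in \cite{DS}, the symmetry assumption means that away from the two poles
\[
  g=\phi(x,t)^2\,dx^2+\psi(x,t)^2\,g_{can}\qquad\text{on }(-1,1)\times S^2,
\]
with $\phi$ and $\psi$ even in $x$. We call a solution as in Theorem \ref{thm-main}
an \emph{ancient oval} if it is not a family of round spheres. Perelman's solution is
an ancient oval, so Theorem \ref{thm-main} is equivalent to the following statement.

\begin{theorem}\label{thm-unique}
Any two ancient ovals agree up to a diffeomorphism, a translation in time and a
parabolic rescaling.
\end{theorem}

The proof in \cite{DS} follows the one for mean curvature flow in \cite{ADS2}. It
starts from the sharp asymptotics of \cite{ADS3,ABDS}, proves weighted $L^2$
estimates in a cylindrical region and in a tip region, and ends with a second order
analysis of the neutral mode. The same scheme was used in \cite{BDS} to remove the
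reflection symmetry, which we keep here, and in \cite{BDNS} in higher dimensions.
More recently, Bamler and Lai classified ancient cylindrical mean curvature flows by
controlling the difference of two flows through finitely many modes \cite{BL1}.
Their work on the Ricci flow \cite{BL2} gives asymptotics of ovals to all orders, but
does not reprove uniqueness.

From \cite{ADS2,DS} we retain the use of two regions, and the matching of two
solutions by a time translation and a rescaling at a very negative time. The rest of
the scheme is replaced by three observations.

\begin{enumerate}
\item With $\psi^2$ as the space variable, the slope $p=|(\psi^2)_s|$ solves an
equation $D(1/p)=-\cA p$ in which $D$ and $\cA$ are \emph{linear}. Kato's inequality
then compares two solutions in $L^1$ all the way to the tip. No information about
the shape or the size of the tip is needed.
\item We allow the rescaled difference of two solutions to grow like $|t|^{1/2}$
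backward in time. The neutral mode can then be treated like the unstable one, and
both are removed by the matching. No differential equation for it is needed.
\item The little that we need to know about a single solution follows from one
explicit quadratic barrier.
\end{enumerate}

The tools are classical. The radius is used as a coordinate in \cite{ACK,Br,DS}, and
barriers for the squared slope, built from singular steady solitons, appear in
\cite{Br,ABDS}. Our equation for $1/p$ is a variant of the hodograph transform of the
heat equation \cite{BlK}. Weighted $L^1$ estimates based on Kato's inequality
\cite{Ka} are standard for fast diffusion \cite{HP}, and Topping \cite{To} used
estimates of this kind to prove uniqueness for the Ricci flow on surfaces. The weight
in (2) is that of the Lyapunov--Perron construction of center manifolds, and we apply
it through a blow-up argument in the style of \cite{Si}.

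Apart from standard parabolic theory and the facts recalled above, we quote one
result, Theorem \ref{thm-limits}. It is the qualitative consequence of
\cite{Pe1,Pe2,Br} that every limit as $t\to-\infty$ is a cylinder or the Bryant
soliton. We use no estimate from \cite{ADS3,ABDS,DS,BDS}.

Section \ref{sec-outline} sets up the equations and the norms. Sections
\ref{sec-cyl} and \ref{sec-tip} treat the two regions, and Section \ref{sec-proof}
proves Theorem \ref{thm-unique}. The bounds for a single solution are proved in
Appendix \ref{sec-app}.

\section{Outline of the proof of Theorem \ref{thm-unique}}\label{sec-outline}

\subsection{The equations}
Let $s$ be the signed distance from the equator $x=0$, so that
$g=ds^2+\psi^2g_{can}$. The sectional curvatures
\[
  K_0=-\frac{\psi_{ss}}{\psi},\qquad K_1=\frac{1-\psi_s^2}{\psi^2}
\]
are positive. In particular $\psi$ is strictly concave in $s$. At a fixed point of
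$S^3$ the Ricci flow reads $\psi_t=\psi_{ss}-(1-\psi_s^2)/\psi$ and
$\pd_t\,ds=-2K_0\,ds$. For $q:=\psi^2$ this says
\begin{equation}\label{eq-fixed}
  q_t=q_{ss}-2,\qquad [\pd_t,\pd_s]=2K_0\,\pd_s .
\end{equation}
A fixed point moves with velocity $ds/dt=J:=-2\int_0^sK_0\,ds'$. Hence, with $s$ and
$t$ as independent variables,
\begin{equation}\label{eq-q}
  q_t=q_{ss}-2-Jq_s,\qquad
  J=(\log q)_s+\frac12\int_0^s\big((\log q)_s\big)^2\,ds' .
\end{equation}
At the equator we set
\begin{equation}\label{eq-m}
  m(t):=q(0,t),\qquad h(t):=-q_{ss}(0,t)>0,\qquad\text{so that}\quad m'=-2-h .
\end{equation}

For $s>0$ the function $q$ decreases strictly from $m$ to $0$. We may therefore regard
$p:=-q_s>0$ as a function of $(q,t)$, for $0<q<m(t)$. Then $\pd_s=-p\,\pd_q$, and
\[
  q_{ss}=pp_q,\qquad p_{ss}=p^2p_{qq}+pp_q^2,\qquad
  2K_0=\frac{p^2}{2q^2}-\frac{pp_q}{q}.
\]
By \eqref{eq-fixed}, the time derivative of $p$ at a fixed point of $S^3$ is
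$p_{ss}+2K_0p$. By the chain rule it is also $p_t+(pp_q-2)p_q$. Thus
\begin{equation}\label{eq-p}
  Dp=p^2\cA p,\qquad\text{where}\quad D:=\pd_t-2\pd_q,\qquad
  \cA:=\pd_q^2-\frac1q\,\pd_q+\frac1{2q^2}.
\end{equation}

\subsection{Ancient ovals and their normalization}
The following proposition is proved in Appendix \ref{sec-app}. Its statements are
invariant under time translation and parabolic rescaling.

\begin{proposition}\label{prop-apriori}
Every ancient oval has the following properties as $t\to-\infty$.
\begin{enumerate}
\item[(i)] For each $k\ge1$, $\psi^{k-1}\pd_s^k\psi\to0$ uniformly on
$\{q\ge m/10\}$. In particular $h\to0$.
\item[(ii)] $mh'/h\to0$, and for each $\Lambda$ we have $q_{ss}/h\to-1$ uniformly on
$\{|s|\le\Lambda\sqrt m\}$.
\item[(iii)] For all sufficiently negative $t$, with $y:=m-q$,
\[
  p^2\le 8hy+\frac{y^2}{100\,m}\qquad\text{on }\{q\ge m/10\}.
\]
\end{enumerate}
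\end{proposition}

Fix two ancient ovals, distinguished by an index $i=1,2$, and let $\epsilon>0$ be
small. There is an earliest time at which $h_i=\epsilon$, and it tends to $-\infty$ as
$\epsilon\to0$. We translate and rescale each solution so that this time becomes $-1$
and
\begin{equation}\label{eq-match}
  m_1(-1)=m_2(-1)=2,\qquad h_1(-1)=h_2(-1)=\epsilon .
\end{equation}
We will show that $q_1=q_2$ if $\epsilon$ is small enough. In Sections
\ref{sec-outline}--\ref{sec-proof}, $C$ denotes absolute constants, and $o(1)$ denotes
quantities which tend to zero as $\epsilon\to0$, uniformly for $t\le-1$.

For $t\le-1$ we have $h_i\le\epsilon$. By \eqref{eq-m} and Proposition
\ref{prop-apriori}(ii),
\begin{equation}\label{eq-slow}
  m_i=(2+o(1))|t|,\qquad \frac{|t|\,h_i'}{h_i}=o(1),\qquad
  0\le m_i-2|t|\le 2h_i|t| .
\end{equation}
For the last inequality, note that $m_i-2|t|=\int_t^{-1}h_i$, and that
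$h_i(t')\le (t/t')^{1/2}h_i(t)$ for $t\le t'\le-1$ by the second relation.

We compare the solutions on the largest interval $[T,-1]$ on which
\[
  1/3\le h_2/h_1\le 3 .
\]
If $T=-\infty$, this interval is understood to be $(-\infty,-1]$. From now on
$t\in[T,-1]$, and we write $h$ for $h_1$.

\subsection{The two regions and their norms}
Introduce the rescaled variables
\[
  \sigma:=\frac{s}{\sqrt{|t|}},\qquad z:=\frac{2|t|-q}{h\,|t|}.
\]
The $i$-th profile becomes an even function $z_i(\sigma,t)$. For $\sigma\ge0$ it
increases from $z_i(0,t)\le 0$ to the value $2/h$, which it takes at the tip. Its
inverse $\sigma_i(z,t)$ satisfies
\begin{equation}\label{eq-inverse}
  \pd_z\sigma_i=\frac{h\sqrt{|t|}}{p_i}.
\end{equation}
By \eqref{eq-slow} we have $-6\le z_i(0,t)\le0$. By Proposition
\ref{prop-apriori}(ii), $\pd_\sigma^2z_i=(1+o(1))\,h_i/h$ for bounded $\sigma$. So for
each $\Lambda$, if $\epsilon$ is small enough, then on $0\le\sigma\le\Lambda$
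\begin{equation}\label{eq-parabola}
  \tfrac14\le\pd_\sigma^2z_i\le4,\qquad
  \tfrac14\sigma\le\pd_\sigma z_i\le4\sigma,\qquad
  \tfrac18\sigma^2-6\le z_i\le2\sigma^2 .
\end{equation}

Put $L:=500$ and $\ell:=10^4$. The \emph{cylindrical region} is $\{0\le\sigma\le L\}$,
and the \emph{tip region} is $\{z\ge\ell\}$. The latter is much larger than the region
of that name in \cite{DS}. The two regions overlap, since by \eqref{eq-parabola}
\begin{equation}\label{eq-overlap}
  1\le\sigma_i(z,t)\le L\qquad\text{for }\ell\le z\le2\ell .
\end{equation}
Fix a smooth function $\chi(z)$ with $0\le\chi\le z^{-2}$ which vanishes for
$z\le\ell$ and equals $z^{-2}$ for $z\ge2\ell$. We measure the difference of the two
solutions by $N:=I+E$, where
\[
  I(t):=\|z_1(\cdot,t)-z_2(\cdot,t)\|_{C^1([0,L])},\qquad
  E(t):=\int_\ell^{2/h}\chi\,|\pd_z\sigma_1-\pd_z\sigma_2|\,dz .
\]

\subsection{The conclusion}
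Consider a time at which $|t|^{-1/2}N(t)$ is maximal. Proposition \ref{prop-cyl}
shows that near this time $I$ is negligible compared with $N$. Proposition
\ref{prop-tip} shows that $E$ decays like $|t|$, up to an error controlled by $I$.
These two facts are compatible only if $N\equiv0$.

\section{The cylindrical region}\label{sec-cyl}

We begin with some elementary properties of the norms.

\begin{lemma}\label{lem-norms}
For small $\epsilon$ the following hold on $[T,-1]$.
\begin{enumerate}
\item[(a)] $|1-h_2/h_1|-o(1)\le N\le C$.
\item[(b)] $|\sigma_1-\sigma_2|+|\pd_z\sigma_1-\pd_z\sigma_2|\le CI$ for
$\ell\le z\le2\ell$.
\item[(c)] Given $\Lambda$, if $\epsilon$ is small enough, then
$|z_1-z_2|\le CN(1+|\sigma|)^5$ for $|\sigma|\le\Lambda$. The constant $C$ does not
depend on $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At $\sigma=1$ we have $\pd_\sigma(z_1-z_2)=1-h_2/h_1+o(1)$, which gives the lower
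bound. By \eqref{eq-parabola}, $I\le C$. At $\sigma=1$ we also have
$p_i\ge h\sqrt{|t|}/4$ and $\psi_i\le2\sqrt{|t|}$, so $|\pd_s\psi_i|\ge h/16$. By
concavity this last bound holds for all $\sigma\ge1$. Hence $p_i\ge h\sqrt q/8$ in the
tip region, and \eqref{eq-inverse} gives $\pd_z\sigma_i\le8(2-hz)^{-1/2}$. Therefore
$E\le8\int_\ell^{2/h}z^{-2}(2-hz)^{-1/2}dz\le C$.

(b) We use \eqref{eq-parabola} and \eqref{eq-overlap}. Since
$z_1(\sigma_1)=z_2(\sigma_2)$,
\[
  |\sigma_1-\sigma_2|\le4|z_1(\sigma_1)-z_1(\sigma_2)|
  =4|z_2(\sigma_2)-z_1(\sigma_2)|\le4I .
\]
Since $\pd_z\sigma_i=1/\pd_\sigma z_i(\sigma_i)$,
\[
  |\pd_z\sigma_1-\pd_z\sigma_2|
  \le16\,|\pd_\sigma z_1(\sigma_1)-\pd_\sigma z_2(\sigma_2)|
  \le16\,(4|\sigma_1-\sigma_2|+I)\le CI .
\]

(c) We may assume that $L\le\sigma\le\Lambda$ and that \eqref{eq-parabola} holds on
$[0,5\Lambda]$. Let $z=z_1(\sigma)$. Then $2\ell\le z\le2\sigma^2$ and
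$\sigma_2(z)\le5\sigma$. Integrating from $2\ell$ to $z$ and using (b), we get
$|\sigma_1(z)-\sigma_2(z)|\le CI+z^2E\le C\sigma^4N$. Consequently
\[
  |z_1(\sigma)-z_2(\sigma)|=|z_2(\sigma_2(z))-z_2(\sigma_1(z))|
  \le20\sigma\,|\sigma_1(z)-\sigma_2(z)|\le C\sigma^5N .\qedhere
\]
\end{proof}

The next lemma is a classical Liouville theorem. It is used again in the appendix.

\begin{lemma}\label{lem-liouville}
Let $w$ be a solution of $w_t=w_{ss}$ on $\R\times(-\infty,t_1)$, $t_1\le0$, which is
even in $s$ and satisfies $|w|\le C|t|^{3/2}e^{|s|/\sqrt{|t|}}$. Then
$w=\alpha+\beta(s^2+2t)$ for some constants $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
By Tychonoff's uniqueness theorem, $w(\cdot,t)$ is the convolution of $w(\cdot,t')$
with the heat kernel for every $t'<t$. Put four derivatives on the kernel. For fixed
$(s,t)$ this gives $w_{ssss}(s,t)=O(|t'|^{3/2-2})$ as $t'\to-\infty$. So $w$ is an even
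polynomial in $s$ of degree less than four, and the equation determines its form.
\end{proof}

We can now prove the main estimate of this section.

\begin{proposition}\label{prop-cyl}
For every $\delta>0$ there is $\Lambda\ge4$ with the following property. Suppose that
$\epsilon\le1/\Lambda$, and that $t_0\le-1$ satisfies $T\le\Lambda t_0$ and
\begin{equation}\label{eq-max}
  N(t)\le(t/t_0)^{1/2}N(t_0)\qquad\text{for all }t\in[T,-1].
\end{equation}
Then $I\le\delta N(t_0)$ on $[4t_0,t_0]$.
\end{proposition}

\begin{proof}
If not, there is a sequence of counterexamples with $\epsilon\to0$, $T/t_0\to\infty$
and $N(t_0)>0$. We omit the index of the sequence. Rescale both solutions
parabolically about $(s,t)=(0,0)$ so that $t_0$ becomes $-1$. This does not change the
values of $h_i$, $z_i$, $I$ and $N$. It moves the matching time in \eqref{eq-match} to
$t_*=1/t_0\in[-1,0)$, and we may assume that $t_*\to t_\infty\in[-1,0]$. Set
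\[
  w:=\frac{q_1-q_2}{h(-1)N(-1)}=\frac{h(t)\,|t|}{h(-1)}\cdot\frac{z_2-z_1}{N(-1)} .
\]
In this proof, \emph{locally} means on the intersection of $\{t\le t_*\}$ with any
fixed compact subset of $\R\times(-\infty,0)$, far enough along the sequence. By
\eqref{eq-slow}, $h(t)/h(-1)\to1$ locally. So \eqref{eq-max} and Lemma
\ref{lem-norms}(c) give, locally,
\begin{equation}\label{eq-growth}
  |w|\le C|t|^{3/2}\big(1+|s|/\sqrt{|t|}\big)^5 .
\end{equation}

Let $f:=\log(q_1q_2)$ and $b:=\int_0^1(\theta q_1+(1-\theta)q_2)^{-1}d\theta$, so that
$\log q_1-\log q_2=b\,(q_1-q_2)$. Subtract the two equations \eqref{eq-q}, and
integrate by parts in $J_1-J_2$ using $f_s(0,t)=0$. The result is
\begin{equation}\label{eq-w}
  w_t=w_{ss}-J_1w_s
  -(\pd_sq_2)\Big((bw)_s+\frac12f_s\,bw-\frac12\int_0^sf_{ss}\,bw\,ds'\Big).
\end{equation}
By Proposition \ref{prop-apriori}(i) and \eqref{eq-slow}, $q_i-2|t|\to0$ locally with
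all its $s$-derivatives. By \eqref{eq-q} the same is true of its time derivatives. So
all coefficients in \eqref{eq-w} are locally bounded with their derivatives, and $J_1$
and $\pd_sq_2$ tend to zero.

By \eqref{eq-growth}, the integral in \eqref{eq-w} is locally bounded. Treating it as
a source term, we obtain a local H\"older bound for $w$ from the interior $L^p$
estimates \cite[Ch.~IV]{LSU}. The integral is then H\"older continuous too, and the
Schauder estimates bound $w$ locally in $C^{2+\gamma,1+\gamma/2}$ for some $\gamma>0$.
These bounds hold up to the time $t_*$. A subsequence therefore converges in
$C^{2,1}_{\rm loc}$ to an even solution $w_\infty$ of the heat equation on
$\R\times(-\infty,t_\infty)$ which satisfies \eqref{eq-growth}. Since $t_*\ge-1$, the
convergence holds up to and including $t=-1$. By Lemma \ref{lem-liouville},
\[
  w_\infty=\alpha+\beta(s^2+2t).
\]

If $t_\infty<0$, we use \eqref{eq-match}, which says that $w(0,t_*)=w_{ss}(0,t_*)=0$.
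In the limit, $\alpha+2\beta t_\infty=\beta=0$. If $t_\infty=0$, we use
\eqref{eq-growth}, which gives $\alpha+2\beta t=O(|t|^{3/2})$ as $t\to0$. In both cases
$w_\infty=0$. Hence $I/N(-1)\to0$ uniformly on $[-4,-1]$, a contradiction.
\end{proof}

\section{The tip region}\label{sec-tip}

\begin{proposition}\label{prop-tip}
If $\epsilon$ is small and $[4t_0,t_0]\subset[T,-1]$, then
\[
  E(t_0)\le\frac14\,E(4t_0)+C\sup_{[4t_0,t_0]}I .
\]
\end{proposition}

\begin{proof}
We work in the variables $(q,t)$ on $\{0<q<2|t|\}$, where both $p_i$ are smooth and
positive. We regard $\chi=\chi(z)$ as a function of $(q,t)$. It vanishes near
$q=2|t|$. Set
\[
  u:=\frac1{p_1}-\frac1{p_2},\qquad v:=p_2-p_1=p_1p_2\,u .
\]
By \eqref{eq-inverse},
\begin{equation}\label{eq-E}
  E=|t|^{-1/2}\int\chi\,|u|\,dq .
\end{equation}

\emph{Step 1: Kato's inequality.}
Equation \eqref{eq-p} says that $D(1/p_i)=-\cA p_i$, so $Du=\cA v$. The functions $u$
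and $v$ have the same sign, and $\mathrm{sgn}(v)\,v_{qq}\le|v|_{qq}$ in the sense of
distributions \cite{Ka}. Hence
\[
  D|u|\le\cA|v| .
\]
We multiply by $\chi$ and integrate by parts over $\{q>q_0\}$. The boundary terms at
$q_0$ are bounded by a multiple of $|u|+|v_q|+|v|/q$. Now $p_i=2\sqrt q\,|\pd_s\psi_i|$.
Moreover $|\psi_s|=1$ at the tip, and $\pd_q|\psi_s|=-K_0/(2|\psi_s|)$ is bounded near
it. Thus, as $q\to0$ and locally uniformly in $t$,
\[
  v=O(q^{3/2}),\qquad v_q=O(q^{1/2}),\qquad u=O(q^{1/2}).
\]
It follows that $E$ is continuous and that the boundary terms vanish as $q_0\to0$. We
obtain, in the sense of distributions,
\begin{equation}\label{eq-kato}
  \frac d{dt}\int\chi\,|u|\,dq\le\int\big(D\chi+p_1p_2\,\cA^*\chi\big)\,|u|\,dq,
  \qquad \cA^*\chi=\chi_{qq}+\frac{\chi_q}q-\frac{\chi}{2q^2}.
\end{equation}

\emph{Step 2: the weight.}
Let $\xi:=2|t|-q=h|t|z$. Then $D\xi=0$, so \eqref{eq-slow} gives
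$|t|\,Dz=(1+o(1))z$. We claim that
\begin{equation}\label{eq-pbound}
  |t|\,p_i^2\le\xi^2/32\qquad\text{where } z\ge\ell\text{ and }q\ge\xi/6 .
\end{equation}
Indeed, at such points $q\ge2|t|/7\ge m_i/10$. By \eqref{eq-slow} we also have
$m_i\ge2|t|$ and $m_i-q\le\xi+6h|t|\le2\xi$. Since $h_i\le3h$, Proposition
\ref{prop-apriori}(iii) yields $|t|\,p_i^2\le(48/z+1/50)\,\xi^2$, which proves
\eqref{eq-pbound}.

Where $z\ge2\ell$, the weight is $\chi=(h|t|)^2\xi^{-2}$. Therefore
\[
  |t|\,D\chi=(-2+o(1))\,\chi,\qquad
  \cA^*\chi=\Big(8-\frac12\Big(\frac\xi q-2\Big)^2\Big)\frac{\chi}{\xi^2}.
\]
If $q\le\xi/6$, then $\cA^*\chi\le0$. Otherwise \eqref{eq-pbound} gives
$|t|\,p_1p_2\,\cA^*\chi\le\chi/4$. So for small $\epsilon$
\[
  |t|\,\big(D\chi+p_1p_2\,\cA^*\chi\big)\le-\tfrac32\,\chi
  \qquad\text{where }z\ge2\ell .
\]
Where $\ell\le z\le2\ell$, we have $\xi\le q$ because $h\le\epsilon$, and so
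$|\cA^*\chi|\le C\xi^{-2}$. By \eqref{eq-pbound}, the left side of the last display is
at most $C$ there.

\emph{Step 3: integration.}
Combining Step 2 with \eqref{eq-E}, \eqref{eq-kato} and Lemma \ref{lem-norms}(b), we
find
\[
  |t|\,E'\le\frac12E-\frac32E
  +C\int_\ell^{2\ell}|\pd_z\sigma_1-\pd_z\sigma_2|\,dz\le-E+CI .
\]
That is, $(E/|t|)'\le CI/t^2$. Integrating over $[4t_0,t_0]$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-unique}}\label{sec-proof}

We claim that $N\equiv0$ on $[T,-1]$ if $\epsilon$ is small enough. Suppose that this
fails for a sequence $\epsilon\to0$. The function $N$ is continuous, and it is bounded
by Lemma \ref{lem-norms}(a). So $|t|^{-1/2}N(t)$ attains a positive maximum at some
$t_0\in[T,-1]$, and \eqref{eq-max} holds.

We first check that $T/t_0\to\infty$. We may assume that $T$ is finite. Then $h_2/h_1$
equals $3$ or $1/3$ at time $T$, and it equals $1$ at time $-1$. By \eqref{eq-slow},
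its logarithm has derivative $o(1)/|t|$. Fix $\Lambda>1$. For small $\epsilon$ it
follows that $T/\Lambda\le-1$, and that $|1-h_2/h_1|\ge2/3-o(1)$ at time $T/\Lambda$.
Lemma \ref{lem-norms}(a) and \eqref{eq-max} now give
\[
  \frac12\le N(T/\Lambda)\le C\Big(\frac{T}{\Lambda t_0}\Big)^{1/2}.
\]
Since $\Lambda$ is arbitrary, $T/t_0\to\infty$.

Let $\delta>0$. For small $\epsilon$, Proposition \ref{prop-cyl} gives
$I\le\delta N(t_0)$ on $[4t_0,t_0]$, and \eqref{eq-max} gives $E(4t_0)\le2N(t_0)$. By
Proposition \ref{prop-tip},
\[
  N(t_0)=I(t_0)+E(t_0)\le\Big(\frac12+C\delta\Big)N(t_0).
\]
For small $\delta$ this contradicts $N(t_0)>0$, and the claim follows.

Fix $\epsilon$ with $N\equiv0$. Since $I\equiv0$, the two profiles agree in the
cylindrical region. In particular $h_1=h_2$ on $[T,-1]$, which forces $T=-\infty$.
Since $E\equiv0$, the function $\sigma_1-\sigma_2$ is independent of $z$ for
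$z\ge2\ell$, and it vanishes at $z=2\ell$ by Lemma \ref{lem-norms}(b). Hence $q_1=q_2$
for all $t\le-1$.

Identifying points with the same coordinates $(s,\omega)$, $\omega\in S^2$, gives an
isometry between the two solutions at each time $t\le-1$. It does not depend on $t$,
because fixed points move with the velocity $J$, which is determined by $q$. By forward
uniqueness for the Ricci flow on closed manifolds, it remains an isometry at later
times. This proves Theorem \ref{thm-unique}, and with it Theorem \ref{thm-main}. \qed

\appendix

\section{A priori bounds for a single oval}\label{sec-app}

Here we prove Proposition \ref{prop-apriori}. We consider one ancient oval, with $m$
and $h$ as in \eqref{eq-m}, and we denote its scalar curvature by $R$. Of the preceding
results we use only the equations \eqref{eq-fixed}--\eqref{eq-p} and Lemma
\ref{lem-liouville}.

\subsection{Necks}
The following statement combines Perelman's theory of $\kappa$-solutions
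\cite{Pe1,Pe2} with Brendle's classification of the noncompact ones \cite{Br}. The
short deduction is in \cite[Proposition 2.3]{ABDS} and \cite[Proposition 2.2]{BDS}.

\begin{theorem}[Perelman, Brendle]\label{thm-limits}
Let $g(t)$ be a $\kappa$-solution on $S^3$ which is not a family of round spheres. Let
$x_j\in S^3$ and $t_j\to-\infty$. After passing to a subsequence, the flows rescaled
about $(x_j,t_j)$ by the factor $R(x_j,t_j)$ converge smoothly to the shrinking
cylinder $S^2\times\R$ or to the Bryant soliton.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop-apriori}(i)]
Consider any sequence $(x_j,t_j)$ for which the limit is the cylinder. The curvature
operator has eigenvalues $K_0,K_0,K_1$. So at these points $K_0/R\to0$ and
$K_1/R\to1/2$. Also $\pd_s^kK_0$ and $\pd_s^kK_1$ are $o(R^{1+k/2})$ for $k\ge1$, since
they are components of $\nabla^k\mathrm{Rm}$. The relations
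\[
  \pd_sK_1=2(K_0-K_1)\frac{\psi_s}{\psi},\qquad \psi^2K_1=1-\psi_s^2\le1
\]
now give $\psi_s\to0$, and then $qR\to2$. Differentiating $\psi_{ss}=-K_0\psi$, we get
$\psi^{k-1}\pd_s^k\psi\to0$ at $(x_j,t_j)$ for every $k\ge1$.

It remains to show that the limit cannot be the Bryant soliton if
$q(x_j,t_j)\ge m(t_j)/10$. Suppose that it is. The soliton has positive curvature, so
$qR\le R/K_1$ stays bounded at $(x_j,t_j)$. At its infinity the soliton is
asymptotically cylindrical and its scalar curvature tends to zero. So there are points
$x_j'$, with $R(x_j',t_j)/R(x_j,t_j)\to0$, about which the limit is the cylinder. By
the first paragraph, $qR\to2$ at $(x_j',t_j)$. Hence $q(x_j,t_j)/q(x_j',t_j)\to0$,
which contradicts $q(x_j,t_j)\ge m(t_j)/10$.
\end{proof}

\subsection{A gradient estimate}
Let $\eta:=1/100$ and
\[
  a(t):=\sup_{t'\le t}\,h(t')\Big(\frac{m(t)}{m(t')}\Big)^{\eta}\ \ge\ h(t).
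\]
As $t'\to-\infty$ we have $h\to0$ and $m\to\infty$, so the supremum is attained. We
will see below that in fact $a=h$.

\begin{lemma}\label{lem-gradient}
For all sufficiently negative $t$, with $y=m-q$,
\[
  p^2\le8ay+\frac{y^2}{100\,m}\qquad\text{on }\{q\ge m/10\}.
\]
\end{lemma}

\begin{proof}
By (i), $q_{ss}=o(1)$ and $p^2=4q\psi_s^2=o(m)$ on $\{q\ge m/10\}$. Let $t_0$ be so
negative that, for $t\le t_0$, we have $|q_{ss}|\le1$ on this set, and
$p^2<y^2/(100m)$ on the part of it where $y\ge q/20$. In particular $h\le1$. For
$t\le t_0$ set
\[
  A:=8a(t_0)\Big(\frac{m(t)}{m(t_0)}\Big)^\eta\ge8h,\qquad B:=\frac{y}{10m},\qquad
  \bar Z:=Ay+\frac{y^2}{100m}=y\Big(A+\frac B{10}\Big).
\]
It suffices to show that $Z:=p^2<\bar Z$ on $\Omega:=\{0<y\le q/20,\ t\le t_0\}$, and
then to take $t=t_0$. By \eqref{eq-p},
\[
  DZ=F[Z]:=ZZ_{qq}-\frac12Z_q^2-\frac{ZZ_q}q+\frac{Z^2}{q^2}.
\]
We have $\bar Z_q=-(A+B/5)$ and $\bar Z\bar Z_{qq}-\frac12\bar Z_q^2=-\frac12A^2$. On
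$\Omega$ we also have $\bar Z/q\le(A+B)/20$. Hence
\[
  F[\bar Z]\le-\frac{A^2}2+\frac{(A+B)^2}{10}\le-\frac3{10}A^2+\frac15B^2 .
\]
On the other hand, $m'=-(2+h)$ and $Dy=-h$. Since $h\le\min(1,A/8)$,
\[
  D\bar Z=-\frac{2+h}{10}AB-h\Big(A+\frac B5\Big)+(2+h)B^2
  \ge-\frac18A^2-\frac13AB+2B^2 .
\]
Therefore, on $\Omega$,
\begin{equation}\label{eq-super}
  D\bar Z-F[\bar Z]\ge\frac7{40}A^2-\frac13AB+\frac95B^2>0 .
\end{equation}

The quotient $Z/\bar Z$ extends continuously to $y=0$, with the value $2h/A\le1/4$. It
is less than $1$ where $y=q/20$. It is also less than $1$ for very negative $t$:
indeed $|Z_q|=2|q_{ss}|\le2$ gives $Z\le2y$, while $A\to\infty$. So if $Z<\bar Z$
fails in $\Omega$, it fails for a first time, at a point with $0<y<q/20$. At that point
\[
  Z=\bar Z,\qquad Z_q=\bar Z_q,\qquad Z_{qq}\le\bar Z_{qq},\qquad Z_t\ge\bar Z_t .
\]
Thus $D\bar Z\le DZ=F[Z]\le F[\bar Z]$, contrary to \eqref{eq-super}.
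\end{proof}

\subsection{The profile near the equator}

\begin{proof}[Proof of Proposition \ref{prop-apriori}(ii) and (iii)]
Let $t_j\to-\infty$. Translate and rescale the solution so that $t_j$ becomes $-1$ and
$m(-1)=2$, and put $a_j:=a(-1)$. For large $j$ and all $t\le-1$ we have
$2|t|\le m\le3|t|$. The definition of $a$ then gives $h\le a\le Ca_j|t|^\eta$, and so
\[
  0\le m-2|t|=\int_t^{-1}h\,dt'\le Ca_j|t|^{1+\eta}.
\]
By Lemma \ref{lem-gradient}, $y_s=p\le(y+400am)/(10\sqrt m)$ where $s>0$ and
$q\ge m/10$. Integrating from $s=0$ gives $y\le400\,am\,e^{|s|/(10\sqrt m)}$. Hence
\[
  w_j:=\frac{q-2|t|}{a_j}\qquad\text{satisfies}\qquad
  |w_j|\le C|t|^{3/2}e^{|s|/\sqrt{|t|}}\quad\text{on }\{q\ge m/10\}.
\]
By (i), these sets exhaust $\R\times(-\infty,-1]$, and $J\to0$ smoothly on compact
subsets. By \eqref{eq-q}, $\pd_tw_j=\pd_s^2w_j-J\,\pd_sw_j$. So a subsequence of the
$w_j$ converges smoothly on compact subsets of $\R\times(-\infty,-1]$ to an even
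solution of the heat equation. By Lemma \ref{lem-liouville}, the second $s$-derivative
of the limit is constant in space and time. Since the sequence $t_j$ was arbitrary, the
original solution satisfies, for each $\Lambda$,
\begin{equation}\label{eq-oa}
  mh'=o(a),\qquad q_{ss}=-h+o(a)\ \text{ on }\{|s|\le\Lambda\sqrt m\},
  \qquad\text{as }t\to-\infty .
\end{equation}

Suppose that the supremum defining $a(t)$ is attained at a time $t'<t$. Then
$a(t')=h(t')$, and $hm^{-\eta}$ has a critical point at $t'$. This means that
$mh'=-\eta(2+h)\,a$ at $t'$, which contradicts \eqref{eq-oa} if $t$ is sufficiently
negative. Hence $a=h$ for all such $t$. Now \eqref{eq-oa} is (ii), and Lemma
\ref{lem-gradient} is (iii).
\end{proof}

\end{document}
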